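\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\A{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Indecomposable integers and ranks of universal lattices]{Indecomposable integers, regulators and ranks of universal lattices in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A totally real field with few indecomposable integers has a universal quadratic form of small rank. We prove a quantitative converse in every degree, with no assumption on unit signatures, class numbers or minimal traces. If a field of degree $d$, discriminant $\Delta$ and regulator $R$ has a universal lattice of rank $r$, then it has $O(r^CR)$ indecomposable integers up to totally positive units, and $\log R=O(r(\log\log\Delta)^2)$. Each indecomposable integer then has minimal trace $O(r^C)$ and norm $O(r^C\sqrt\Delta)$. All constants depend only on $d$. As an application, universal lattices over any monogenic order in a primitive field of degree at least $3$ have rank at least a fixed power of the discriminant.
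\end{abstract}

\maketitle

\section{Introduction}

Let $\O$ be an order in a totally real number field $K$ of degree $d\geq2$. A totally positive definite quadratic lattice over $\O$ is \textit{universal} if it represents every totally positive element of $\O$. We denote by $m(\O)$ the least rank of such a lattice. Since Siegel's work on sums of squares \cite{Si}, the main obstruction to universality has been sought among the \textit{indecomposable integers}, the totally positive elements that are not sums of two such elements. Let $\iota(\O)$ be their number up to multiplication by totally positive units.

In one direction the connection is well understood. Indecomposable integers can be used as the coefficients of a universal form, which gives $m(\O)\ll\iota(\O)$ \cite{BK2,KT}. A diagonal universal form also needs one variable for each of their square classes. The converse for arbitrary lattices is harder, because an indecomposable integer can be represented with the help of cross terms.

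For real quadratic fields, where indecomposable integers come from continued fractions \cite{DS}, Blomer and Kala \cite{BK} showed that ranks can be arbitrarily large. In higher degrees, the usual tool is the totally positive part $\O^{\vee,+}$ of the codifferent. Yatsyna \cite{Ya}, and Kala and Tinkov\'a \cite{KT}, obtain a large rank whenever some $\delta\in\O^{\vee,+}$ has very small trace $\Tr(\alpha\delta)$ for many totally positive $\alpha$.

Along these lines, Kala and Man \cite{KM} proved power lower bounds for biquadratic fields with enough unit signatures. Oller \cite{Ol} did so for cubic fields of signature rank $3$, for almost all of signature rank $2$, and for primitive fields whose codifferent has a totally positive generator. Yatsyna \cite{Ya2} showed that ranks are unbounded in every degree.

This method has two limitations. First, Tinkov\'a \cite{Ti} discovered that the \textit{minimal trace} $\min_{\delta\in\O^{\vee,+}}\Tr(\alpha\delta)$ of an indecomposable integer can be arbitrarily large, already in cubic orders. Second, a single $\delta$ sees only a small part of a fundamental domain for the units. It therefore says little when indecomposable integers are numerous because the regulator is large.

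Our main theorem deals with both difficulties. Throughout the paper, implied constants and the positive constants $c,C$ depend only on $d$, unless stated otherwise. Lattices need not be free, diagonal or classical.

\begin{theorem}\label{thm:main}
Let $\O$ be a totally real order of degree $d\geq 2$ with discriminant $\Delta$ and regulator $R$.
\begin{enumerate}
\item We have $\iota(\O)\ll m(\O)^{C}R$.
\item If $\O=\O_K$, then $\log R\ll m(\O_K)(\log\log\Delta)^2$.
\end{enumerate}
Consequently, every totally real field of degree $d$ satisfies
\[
\max\left\{\Big(\frac{\iota(\O_K)}{R}\Big)^{c},\ \frac{\log\iota(\O_K)}{(\log\log\Delta)^2}\right\}\ll m(\O_K)\ll\iota(\O_K).
\]
\end{theorem}

Thus the minimal rank and the number of indecomposable integers are polynomially equivalent whenever $R\leq\iota(\O)^{1-\epsilon}$ for a fixed $\epsilon>0$. At the other extreme, (2) and the Brauer--Siegel theorem give $m(\O_K)\gg_\epsilon\log\Delta/(\log\log\Delta)^2$ for all fields of class number at most $\Delta^{1/2-\epsilon}$. We do not know whether the stronger bound $\iota(\O_K)\leq(2m(\O_K)\log\Delta)^C$ holds. Our bound for $R$ is exponential in the rank.

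Next we show that a large minimal trace, which defeats the earlier method, itself forces a large rank. So does a large norm.

\begin{theorem}\label{thm:tracenorm}
Every indecomposable integer $\alpha$ in a totally real order $\O$ of degree $d\geq2$ satisfies
\[
\min_{\delta\in\O^{\vee,+}}\Tr(\alpha\delta)\ll m(\O)^C\qquad\text{and}\qquad N(\alpha)\ll m(\O)^C\sqrt\Delta .
\]
\end{theorem}

The second estimate may be compared with the general bound $N(\alpha)\leq\Delta$ of Kala and Yatsyna \cite{KY}.

Finally, we remove the sign condition from Oller's theorem on primitive fields, at the cost of the explicit exponent. Recall that $K$ is \textit{primitive} if its only subfields are $\Q$ and $K$, which is automatic in prime degree.

\begin{theorem}\label{thm:mono}
Let $\O$ be an order in a primitive totally real field of degree $d\geq3$. If $\O^\vee$ is principal, in particular if $\O=\Z[\rho]$, then $m(\O)\gg\Delta^{c}$.
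\end{theorem}

This fails for $d=2$, since $m(\Z[\sqrt{n^2-1}])\leq 8$ when $n^2-1$ is squarefree \cite{Kim}.

Section \ref{Sec:Prelim} collects notation and the results that we quote. In Section \ref{Sec:inde}, we bound the number of short vectors of a lattice and deduce Theorem \ref{thm:main}(1) and Theorem \ref{thm:tracenorm}. Theorem \ref{thm:mono} is proved in Section \ref{Sec:mono}. Section \ref{Sec:reg} treats the regulator: we find a large Hankel matrix among the Gram matrices of a universal lattice and use it to construct units.

\section{Preliminaries}\label{Sec:Prelim}

We view $K$ inside $\R^d$ through its real embeddings and write $\alpha=(\alpha_1,\dots,\alpha_d)$. Products, absolute values and exponentials in $\R^d$ are taken coordinatewise, and $\Tr$ is the sum of the coordinates. We write $x\succ y$ if all coordinates of $x-y$ are positive, and $\O^+=\{\alpha\in\O;\ \alpha\succ0\}$. The lattice $\O\subset\R^d$ has covolume $\sqrt\Delta$, and its dual lattice is the codifferent $\O^\vee$. The length of a shortest nonzero vector of a Euclidean lattice $\Lambda$ is denoted by $\lambda_1(\Lambda)$. The value of $C$ may change from line to line.

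A \textit{quadratic lattice of rank $r$} is a finitely generated $\O$-module $L$ spanning an $r$-dimensional $K$-space $V$, with a totally positive definite quadratic form $Q$ on $V$ such that $Q(L)\subseteq\O$. Its bilinear form $B$, normalized by $B(v,v)=Q(v)$, satisfies $B(L,L)\subseteq\frac12\O$. We have $V\otimes_\Q\R=V_1\oplus\dots\oplus V_d$, where $V_j$ is an $r$-dimensional Euclidean space whose inner product is the $j$th coordinate of $B$.

Put $H=\{x\in\R^d;\ \Tr x=0\}$, $G=H\cap\Z^d$ and $\Log\alpha=(\log|\alpha_j|)_j$. The logarithms of the totally positive units of $\O$ form a lattice $U\subset H$ of covolume $\asymp R$. There are only finitely many algebraic integers of degree at most $d$ with all conjugates in $[-2,2]$, so $\lambda_1(U)\gg1$. Hence the Voronoi cell $\V$ of $U$ is a symmetric convex body of volume $\asymp R$ that contains a ball of radius $\gg1$ around $0$. Comparing volumes, we see that $\V$ is covered by $O(R)$ sets of diameter at most $1$, and that
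\begin{equation}\label{eq:count}
\#(G\cap t\V)\ll t^{d-1}R,\qquad\#(U\cap t\V)\ll t^{d-1}\qquad\text{for }t\geq1.
\end{equation}

We will use the following three theorems.

\begin{theorem}[Khinchin's flatness theorem, see \cite{KL}]\label{thm:flat}
There is $\omega=\omega(d)\geq1$ with the following property. Let $\Lambda$ be a full lattice in a real space $W$ with $1\leq\dim W\leq d$, and let $\Omega\subset W$ be a nonempty bounded open convex set disjoint from $\Lambda$. Then some nonzero linear form $\ell$ with $\ell(\Lambda)\subseteq\Z$ satisfies $\sup_\Omega\ell-\inf_\Omega\ell\leq\omega$.
\end{theorem}

\begin{theorem}[Transference, see \cite{Ba}]\label{thm:transf}
A Euclidean lattice $\Lambda$ of rank at most $d$ has covering radius $O(1/\lambda_1(\Lambda^*))$, where $\Lambda^*$ is its dual.
\end{theorem}

\begin{theorem}[Gowers, Green, Manners and Tao {\cite[Theorem 1.3]{GGMT}}]\label{thm:pfr}
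If $\A\subset\Z^n$ is finite and nonempty and $\#(\A+\A)\leq J\#\A$, then at least $J^{-C_1}\#\A$ points of $\A$ lie in an affine subspace of dimension at most $C_2\log J$. The constants $C_1,C_2$ are absolute.
\end{theorem}

By the Pl\"unnecke--Ruzsa inequality, $\#(\A-\A)\leq J\#\A$ implies $\#(\A+\A)\leq J^2\#\A$, so Theorem \ref{thm:pfr} applies to small difference sets as well.

The next lemma is the standard dimension argument for sets with few distances \cite{LRS}.

\begin{lemma}\label{lem:poly}
Let $p_1,\dots,p_n\in\R^k$, and let $F_1,\dots,F_n$ be polynomials of degree at most $q$ such that $F_i(p_i)\neq0$ and $F_i(p_j)=0$ for $j>i$. Then $n\leq(k+1)^q$.
\end{lemma}

\begin{proof}
The polynomials are linearly independent, and there are at most $(k+1)^q$ monomials of degree at most $q$.
\end{proof}

For completeness, we include a proof of the known upper bound for the rank.

\begin{prop}[cf.\ \cite{BK2,KT}]\label{prop:upper}
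We have $m(\O)\leq2^{2d+1}\iota(\O)$.
\end{prop}

\begin{proof}
Write $\alpha\in\O^+$ as a sum of as many elements $\beta\in\O^+$ as possible, and among such decompositions minimize $\sum\Tr(\beta^2)$. All summands are indecomposable. Two distinct summands congruent modulo $2\O$ could be replaced by two copies of their mean, which would decrease $\sum\Tr(\beta^2)$. So at most $2^d$ distinct summands occur, and the multiplicity of each is a sum of four squares. There are at most $2^{d-1}\iota(\O)$ classes of indecomposable integers modulo squares of units. The diagonal form containing a representative of each class $4\cdot2^d$ times is therefore universal.
\end{proof}

\section{Indecomposable integers}\label{Sec:inde}

From now on, $L$ is a universal lattice over $\O$ of rank $r=m(\O)$.

\subsection{Short vectors}

A packing argument bounds the number of nearly minimal vectors of a Euclidean lattice only exponentially in the dimension. We will get a polynomial bound. In place of one totally positive element of the codifferent, we use a chain of integral linear forms, none of which has to be totally positive.

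\begin{prop}\label{prop:short}
Let $\xi\in\R^d$ satisfy $\xi\succ0$ and $\Tr(\xi\beta)\geq1$ for all $\beta\in\O^+$. For every $t\geq1$, at most $(2r)^{Ct}$ vectors $v\in L$ satisfy $\Tr(\xi Q(v))\leq t$. Hence at most $(2r)^{Ct}$ elements $\beta\in\O^+$ satisfy $\Tr(\xi\beta)\leq t$.
\end{prop}

\begin{proof}
We construct subspaces $\R^d=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_k$, each spanned by elements of $\O$. Suppose that $W_i$ contains a totally positive point. Then
\[
\Omega_i=\{x\in W_i;\ x\succ0,\ \Tr(\xi x)<1\}
\]
is a nonempty bounded open convex subset of $W_i$ disjoint from $\O$. Let $\ell_i$ be the form given by Theorem \ref{thm:flat} for the lattice $\O\cap W_i$. Since $0$ lies in the closure of $\Omega_i$, we have $|\ell_i|\leq\omega$ on $\Omega_i$, and so
\begin{equation}\label{eq:flat}
|\ell_i(x)|\leq\omega\Tr(\xi x)\qquad\text{for all totally positive }x\in W_i.
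\end{equation}
Let $W_{i+1}\subset W_i$ be the kernel of $\ell_i$. We stop after $k\leq d$ steps, when $W_k$ contains no totally positive point.

Extend each $\ell_i$ linearly to $\R^d$ in any way. For $w\in L$ consider
\[
F_w(u)=\prod_{i=0}^{k-1}\ \prod_{\substack{a\in\Z\\0<|a|\leq4\omega t}}\big(\ell_i(Q(u-w))-a\big).
\]
This is a polynomial of degree at most $16d\omega t$ in $u\in V\otimes_\Q\R\cong\R^{dr}$, and $F_w(w)\neq0$.

Let $v\neq w$ be two of the vectors that we are counting. Then $\beta=Q(v-w)$ lies in $\O^+$, and $\Tr(\xi\beta)\leq4t$ by the triangle inequality. There is $i<k$ with $\beta\in W_i\setminus W_{i+1}$. By \eqref{eq:flat}, $\ell_i(\beta)$ is a nonzero integer of absolute value at most $4\omega t$. Thus $F_w(v)=0$, and Lemma \ref{lem:poly} gives the bound $(dr+1)^{16d\omega t}$. The last assertion follows from universality.
\end{proof}

If $\alpha$ is indecomposable, then
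\begin{equation}\label{eq:inde}
\Tr(\alpha^{-1}\beta)\geq1\qquad\text{for all }\beta\in\O^+,
\end{equation}
since otherwise $\beta\prec\alpha$. Taking $\xi=\alpha^{-1}$ and $t=3d$, we obtain the following.

\begin{cor}\label{cor:local}
If $\alpha$ is indecomposable, then at most $(2r)^C$ elements $\beta\in\O^+$ satisfy $\beta\prec3\alpha$.
\end{cor}

\subsection{The number of indecomposable integers}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $p(\alpha)$ be the orthogonal projection of $\Log\alpha$ to $H$. Every indecomposable integer has a multiple by a totally positive unit with $p(\alpha)\in\V$. Cover $\V$ by $O(R)$ sets of diameter at most $1$. Take any finite collection of indecomposable integers whose projections lie in one of these sets, and let $\alpha$ be a member of largest norm. Every member $\beta$ satisfies $\log\beta_j\leq\log\alpha_j+1$ for all $j$, so $\beta\prec3\alpha$. By Corollary \ref{cor:local}, the collection has at most $(2r)^C$ members.
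\end{proof}

\subsection{Minimal traces and norms}

\begin{proof}[Proof of Theorem \ref{thm:tracenorm}]
Consider the closed convex set
\[
\mathcal D=\{\xi\in\R^d;\ \Tr(\xi\beta)\geq1\text{ for all }\beta\in\O^+\}.
\]
Its points have nonnegative coordinates, since the rays through $\O^+$ are dense in the positive orthant. In fact they are totally positive. Indeed, by Dirichlet's theorem there are totally positive units whose coordinates, except for any prescribed one, are arbitrarily small.

By \eqref{eq:inde}, $\alpha^{-1}\in\mathcal D$. The function $\Tr(\xi\alpha)$ has compact sublevel sets on $\mathcal D$. It therefore attains its minimum, which is at most $d$, at an extreme point $\xi$ of $\mathcal D$. As $\xi\succ0$, only finitely many $\beta\in\O^+$ have $\Tr(\xi\beta)\leq2$, and the remaining inequalities defining $\mathcal D$ hold on a neighborhood of $\xi$. Extremality thus gives linearly independent $\beta^{(1)},\dots,\beta^{(d)}\in\O^+$ with $\Tr(\xi\beta^{(i)})=1$.

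Let $n$ be the index in $\O$ of the subgroup that they generate. Then $\delta=n\xi$ lies in $\O^{\vee,+}$ and $\Tr(\alpha\delta)\leq dn$. Each of the $n$ cosets contains an element $\beta=\sum t_i\beta^{(i)}$ with $0<t_i\leq1$. This element is totally positive and $\Tr(\xi\beta)\leq d$. Proposition \ref{prop:short} gives $n\leq(2r)^C$, which proves the first estimate.

For the second, some translate of the box $\prod_j(0,\alpha_j)$ contains at least $N(\alpha)/\sqrt\Delta$ points $\gamma$ of $\O$, by averaging. Fix one of them, say $\gamma'$. The elements $\alpha+\gamma-\gamma'$ are totally positive and $\prec2\alpha$, so Corollary \ref{cor:local} applies.
\end{proof}

\section{Monogenic orders}\label{Sec:mono}

A generator of the codifferent produces many indecomposable integers even if it is not totally positive. We have no direct control over their minimal traces, but Corollary \ref{cor:local} does not require any.

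\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $\O^\vee=\delta\O$. For $\O=\Z[\rho]$ one can take $\delta=1/f'(\rho)$, where $f$ is the minimal polynomial of $\rho$. Let $s\in\{\pm1\}^d$ be the vector of signs of $\delta$, and let $I=\{j;\ s_j=1\}$. As $d\geq3$, we may assume $\#I\geq2$ after replacing $\delta$ by $-\delta$ if necessary.

The lattice $\Lambda=|\delta|\O$ has dual $s\O$, and $x\mapsto\Tr(sx)$ maps $\Lambda$ onto $\Z$. The dual of $\Lambda\cap s^\perp$ is the orthogonal projection of $s\O$ to $s^\perp$. The length of the projection of $s\gamma$ is the distance from $\gamma$ to the line $\R(1,\dots,1)$. If $\gamma\in\O\setminus\Z$, then $\gamma$ generates $K$, so $\prod_{i<j}(\gamma_i-\gamma_j)^2\geq\Delta$, and this distance is $\gg\Delta^{1/(d(d-1))}$. By Theorem \ref{thm:transf}, every point of the hyperplane $\Tr(sx)=1$ is within
\[
\kappa=C\Delta^{-1/(d(d-1))}
\]
of a point of $\Lambda$ on this hyperplane. We may assume that $\Delta$ is large, so that $\kappa$ is small.

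Let $y\in\R^d$ satisfy $\Tr y=1$, $y_j\geq1/(2d)$ for $j\in I$, and $y_j=0$ for $j\notin I$. Change the coordinates outside $I$ to $2\kappa$, and increase one coordinate in $I$ so as to stay on the hyperplane. Taking a nearest lattice point on the hyperplane, we find $x\in\Lambda$ with
\[
x\succ0,\qquad\Tr(sx)=1,\qquad x=y+O(\kappa).
\]

Write $x$ as a sum of points $u=|\delta|\beta$ with $\beta$ indecomposable. The coordinates of each $u$ outside $I$ are $O(\kappa)$. Hence the integer $\Tr(su)$ exceeds $-1$ and is nonnegative. So exactly one summand $x'$ has $\Tr(sx')=1$. The point $x-x'$ has nonnegative coordinates, and their sum over $I$ equals their sum outside $I$, which is $O(\kappa)$. Thus $x'=y+O(\kappa)$.

Since $\#I\geq2$, the admissible $y$ fill at least a segment of length $\gg1$. We obtain $\gg1/\kappa$ distinct points $x'=|\delta|\beta$ with $\beta$ indecomposable. Their coordinates are at most $2$ and have product at least $|N(\delta)|=1/\Delta$. They therefore lie in $O((\log\Delta)^d)$ boxes of the form $\prod_j[2^{a_j},2^{a_j+1})$ with $a_j\in\Z$. By Corollary \ref{cor:local}, each box contains at most $(2r)^C$ of them. Hence $\Delta^{1/(d(d-1))}\ll r^C(\log\Delta)^d$.
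\end{proof}

\section{The regulator}\label{Sec:reg}

In this section $\O=\O_K$, and we put $Z=2r\log\Delta$. For $z\in H$ and $\gamma\in K$ we write
\[
[\gamma]_z=\Delta^{-1/(2d)}e^{-z}\gamma,\qquad\Lambda_z=[\O_K]_z.
\]
The lattice $\Lambda_z$ has covolume $1$ and depends only on $z$ modulo $U$. Nonzero integers have norm at least $1$ in absolute value, so $\lambda_1(\Lambda_z)\geq\Delta^{-1/(2d)}$.

\subsection{Lattices without short vectors}

The following lemma is a quantitative form of an argument of Margulis \cite[Appendix]{TW}.

\begin{lemma}\label{lem:thick}
Every point of $H$ is within $O(\log\Delta)$ of a point $z$ with $\lambda_1(\Lambda_z)\gg1$.
\end{lemma}

\begin{proof}
Put $b=1+\frac d2\log d$, $t=b\cdot(d-1,d-3,\dots,1-d)\in H$ and $A=1+\sum_j|t_j|$. For a primitive subgroup $M\subseteq\O_K$ of rank $k$, $0\leq k\leq d$, let
\[
\psi_M(z)=\log\covol([M]_z)+Ak(d-k),\qquad\psi(z)=\min_M\psi_M(z).
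\]
Here $\psi_{\{0\}}=\psi_{\O_K}=0$. Minkowski's theorem gives $\psi(z)\geq-C\log\Delta$. If $\psi(z)\geq-A$, then $\lambda_1(\Lambda_z)\geq e^{-dA}$. So it suffices to show that if $\psi(z)<-A$, then a step of bounded length increases $\psi$ by at least $1$.

Let $\mathcal F$ be the set of $M$ with $\psi_M(z)<\psi(z)+A$. It contains neither $\{0\}$ nor $\O_K$. Suppose that $M,M'\in\mathcal F$ are not nested, and let $M''$ be the primitive closure of $M+M'$. In any Euclidean lattice, $\covol(M\cap M')\covol(M'')\leq\covol(M)\covol(M')$. Together with the strict concavity of $k(d-k)$, this gives
\[
\psi_M(z)+\psi_{M'}(z)\geq\psi_{M\cap M'}(z)+\psi_{M''}(z)+2A\geq2\psi(z)+2A,
\]
a contradiction. Thus the spans of $[M]_z$ for $M\in\mathcal F$ belong to one complete flag of $\R^d$.

After permuting the coordinates, Gaussian elimination with largest pivots gives a basis $u_1,\dots,u_d$ adapted to this flag in which $u_k$ begins with $k-1$ zeros followed by $1$, and has all its entries in $[-1,1]$. The vector $u_1\wedge\dots\wedge u_k$ has leading coordinate $1$ and length at most $d^{d/2}$. Replacing $z$ by $z-t$ therefore multiplies the covolume of each $[M]_z$ with $M\in\mathcal F$ by at least $d^{-d/2}e^{bk(d-k)}\geq e$. Every other $\psi_M$ decreases by at most $A-1$. Hence $\psi(z-t)\geq\psi(z)+1$.
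\end{proof}

Take the halves of the points $z$ given by the lemma, translate them into $\V$ by elements of $U$, and round them to $G$. This gives a dilate $\W=C\V$, which we now fix, and a set $X\subseteq G\cap\W$ with $\lambda_1(\Lambda_{2x})\gg1$ for all $x\in X$. The balls of radius $O(\log\Delta)$ around the points of $X$ cover $H/U$, so
\begin{equation}\label{eq:X}
\#X\gg R(\log\Delta)^{1-d}.
\end{equation}

\subsection{A Hankel matrix in the universal lattice}

Inner products of vectors attached to $x$ and $y$ lie in $\frac12\Lambda_{x+y}$, a lattice about which we know almost nothing. We do know its covolume, so the determinant of $d$ such inner products lies in $2^{-d}\Z$. This is enough to apply Lemma \ref{lem:poly} again.

\begin{prop}\label{prop:hankel}
There are a set $S\subseteq X$ with $\#S\geq RZ^{-C}$ and nonzero vectors $v(x)\in L$, $x\in S$, such that for $x,y\in S$:
\begin{enumerate}
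\item all coordinates of $[B(v(x),v(y))]_{x+y}$ are $O(1)$;
\item $B(v(x),v(y))$ depends only on $x+y$.
\end{enumerate}
\end{prop}

\begin{proof}
The lattices $\Lambda_{2x}$ with $x\in X$ have covering radius at most some $\kappa=O(1)$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and let $T_0,T>0$. For $x\in X$ and $1\leq k\leq d$, universality gives $v_k(x),v_{d+k}(x)\in L$ such that
\[
[Q(v_k(x))]_{2x}-T_0e_k\qquad\text{and}\qquad[Q(v_{d+k}(x))]_{2x}-Te_k
\]
have all their coordinates in $[1,2\kappa+1]$. Put
\[
u_k(x)=\Delta^{-1/(4d)}e^{-x}v_k(x)\in V_1\oplus\dots\oplus V_d,
\]
and denote its components by $u_k(x)_j$. Let $\Gamma(x,y)$ be the $d\times2d$ matrix with entries $\langle u_k(x)_j,u_k(y)_j\rangle$. Its $k$th column is
\[
[B(v_k(x),v_k(y))]_{x+y}\in\tfrac12\Lambda_{x+y}.
\]
Write $\Gamma=(\Gamma'\,|\,\Gamma'')$ with square blocks. We fix $T_0=O(1)$ so large that $\det\Gamma'(x,x)\geq1$ for all $x$. The large constant $T$ will be chosen at the end. Until then, implied constants do not depend on $T$ unless indicated.

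\textit{Step 1: equal minors.} Passing to a subset of $X$ of proportion $\gg_T1$, we may assume that the matrices $\Gamma(x,x)$ differ from each other by at most $1/T$ in every entry. By the Cauchy--Schwarz inequality, the entries of $\Gamma(x,y)$ are $O_T(1)$. Its $d\times d$ minors $D_I(x,y)$ therefore lie in a finite set $E\subset2^{-d}\Z$ depending only on $d$ and $T$.

We say that $y$ is \textit{attached} to $x$ if $D_I(x,y)=D_I(x,x)$ for all $I$. For fixed $x$, the expression
\[
\prod_I\ \prod_{a\in E\setminus\{D_I(x,x)\}}\big(D_I(x,y)-a\big)
\]
is a polynomial of degree $O_T(1)$ in $(u_1(y),\dots,u_{2d}(y))\in\R^{2d^2r}$. It is nonzero at $y=x$ and vanishes if $y$ is not attached to $x$. Choose points $x_1,x_2,\dots$, none attached to an earlier one, for as long as possible. By Lemma \ref{lem:poly}, we stop after at most $(2r)^{O_T(1)}$ steps. Hence a proportion at least $(2r)^{-O_T(1)}$ of $X$ is attached to one point $x$, which we fix.

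\textit{Step 2: attached vectors are close.} Let $y$ be attached to $x$. The matrix $\Gamma''(x,x)=T(\mathrm{Id}+O(1/T))$ is invertible. By Cramer's rule, the equality of all minors gives
\[
\Gamma(x,y)=g\,\Gamma(x,x),\qquad g=\Gamma''(x,y)\Gamma''(x,x)^{-1},\qquad\det g=1.
\]
By the Cauchy--Schwarz inequality, the off-diagonal entries of $\Gamma''(x,y)$ are $O(1)$, and the diagonal ones have absolute value at most $T+O(1)$. So the off-diagonal entries of $g$ are $O(1/T)$, and $|g_{jj}|\leq1+O(1/T)$. Now $\det g=1$ forces $g_{jj}=\epsilon_j+O(1/T)$ with signs $\epsilon_j=\epsilon_j(y)$.

The entries of $\Gamma'(x,x)$ are $O(1)$. For $k\leq d$ we therefore have
\[
\langle u_k(x)_j,u_k(y)_j\rangle=\epsilon_j\|u_k(x)_j\|^2+O(1/T),\qquad\|u_k(y)_j\|^2=\|u_k(x)_j\|^2+O(1/T).
\]
It follows that $\|u_k(y)_j-\epsilon_ju_k(x)_j\|\ll T^{-1/2}$. Let $S$ be a largest set of points attached to $x$ that share the same signs. Then
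\begin{equation}\label{eq:close}
\Gamma'(y,y')=\Gamma'(x,x)+O(T^{-1/2})\qquad\text{for all }y,y'\in S.
\end{equation}

\textit{Step 3: close inner products are equal.} For large $T$, \eqref{eq:close} shows that the columns of $2\Gamma'(y,y')$ are linearly independent vectors of $\Lambda_{y+y'}$ of length $O(1)$. Any nonzero vector of this lattice, together with a suitable choice of $d-1$ of these columns, has a nonzero integral determinant. Hence $\lambda_1(\Lambda_{y+y'})\gg1$, independently of $T$.

Suppose that $y+y'=w+w'$ with all four points in $S$. By \eqref{eq:close}, the first columns of $\Gamma'(y,y')$ and $\Gamma'(w,w')$ differ by a vector of $\frac12\Lambda_{y+y'}$ of length $O(T^{-1/2})$. We fix $T$, depending only on $d$, so large that this vector must be zero. Then $v=v_1$ satisfies (1) and (2), and the bound for $\#S$ follows from \eqref{eq:X}.
\end{proof}

\subsection{Construction of units}

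As in Kronecker's theorem on Hankel matrices of finite rank, shifting the index should act linearly on the vectors $v(x)$. The set $S$ need not be stable under any shift, but we can construct such operators for many shifts. Quotients of their determinants will give us units.

\begin{prop}\label{prop:shift}
There are an integer $1\leq s\leq r$, a set $P\subseteq G\cap2\W$ with $\#P\geq RZ^{-Cr}$, and a map $\chi\colon P\to K^\times$ with the following properties, where $Y=r\log(r\Delta)$:
\begin{enumerate}
\item $\chi(h')/\chi(h)$ depends only on $h'-h$;
\item $\Log\chi(h)=sh+O(Y)$;
\item $|\ord_{\mathfrak p}\chi(h)|\ll Y$ for every prime ideal $\mathfrak p$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace the set $S$ of Proposition \ref{prop:hankel} by a nonempty subset for which the ratio of its size to the dimension of the $K$-span of its vectors is largest. This decreases $\#S$ by a factor of at most $r$. Let $V'$ be this span and $s=\dim V'$.

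By maximality, an $i$-dimensional subspace of $V'$ contains $v(x)$ for at most $\frac is\#S$ points $x\in S$. Call $\mathbf x=(x_1,\dots,x_s)\in S^s$ \textit{basic} if $v(x_1),\dots,v(x_s)$ is a basis of $V'$. Choosing the entries one at a time, we find at least $(\#S)^ss!/s^s\geq(\#S/e)^s$ basic tuples.

To a pair $(\mathbf x,\mathbf y)$ of basic tuples assign the $2s-1$ points
\[
x_2-x_1,\ \dots,\ x_s-x_1,\ y_1+x_1,\ \dots,\ y_s+x_1\in G\cap2\W.
\]
By \eqref{eq:count}, this map takes at most $(CR)^{2s-1}$ values. So one of its fibers has at least $RZ^{-Cr}$ elements. Fix $(\mathbf x,\mathbf y)$ in this fiber. The fiber consists of the pairs $(\mathbf x+h,\mathbf y-h)$, where $h$ runs over a set $P\subseteq G\cap2\W$ containing $0$. For $h\in P$ define $g_h\in\mathrm{GL}(V')$ by $g_hv(x_i)=v(x_i+h)$, and put $\chi(h)=\det g_h$.

To prove (1), let $h,h'\in P$ and $g=g_{h'}g_h^{-1}$. We have
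\[
B(gu,v(y_j-h'))=B(u,v(y_j-h))\qquad\text{for all }u\in V'\text{ and all }j,
\]
since this holds on the basis $u=v(x_i+h)$ by Proposition \ref{prop:hankel}(2). Suppose that $w$ and $w+h'-h$ both lie in $S$. For $u=v(w)$, the right side equals $B(v(w+h'-h),v(y_j-h'))$. The vectors $v(y_j-h')$ form a basis of $V'$, on which $B$ is nondegenerate. Hence
\[
gv(w)=v(w+h'-h).
\]
If $k,k'\in P$ and $k'-k=h'-h$, we apply this to $w=x_i+k$ and get $g=g_{k'}g_k^{-1}$. Taking determinants proves (1).

Next, $\chi(h)=D(h)/D(0)$, where
\[
D(h)=\det\big(2B(v(x_i+h),v(y_j))\big)_{i,j}\in\O_K\setminus\{0\}.
\]
Put $a=\sum_i(x_i+y_i)\in H$. Expanding the determinant and using Proposition \ref{prop:hankel}(1), we see that each coordinate of $\Log D(h)-a-sh$ is at most $\log\big(s!\,(C\Delta)^s\big)\ll Y$. The sum of these coordinates is $\log|N(D(h))|\geq0$. Hence all of them are $O(Y)$, and so is $\log|N(D(h))|$. This gives (2) and (3).
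\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We keep the notation of Proposition \ref{prop:shift} and note that $Y\leq Z^2$. Consider
\[
\A=\big\{\big(h,(\ord_{\mathfrak p}\chi(h))_{\mathfrak p}\big);\ h\in P\big\},
\]
where $\mathfrak p$ runs over the finitely many primes that occur. By Proposition \ref{prop:shift}(1) and \eqref{eq:count},
\[
\#(\A-\A)=\#(P-P)\leq CR\leq Z^{Cr}\#\A.
\]
Theorem \ref{thm:pfr} gives $P'\subseteq P$ with $\#P'\geq RZ^{-Cr}$ whose valuation vectors lie in an affine subspace of dimension $q\ll r\log Z$. A point of this subspace is determined by $q$ suitable coordinates. By Proposition \ref{prop:shift}(3), the fractional ideal $\chi(h)\O_K$ therefore takes at most $(CY)^q$ values for $h\in P'$.

Fix $h'\in P'$, and suppose that $\chi(h)\O_K=\chi(h')\O_K$. Then $(\chi(h)/\chi(h'))^2$ is a totally positive unit. By Proposition \ref{prop:shift}(2), its logarithm is a point
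\[
\lambda=2s(h-h')+O(Y)\in U.
\]
Since $h-h'\in4\W$ and $s\leq Y$, we have $\lambda\in CY\V$. By \eqref{eq:count}, there are $O(Y^{d-1})$ possibilities for $\lambda$. Each of them leaves $O(Y^{d-1})$ possibilities for $h\in G$. Consequently
\[
RZ^{-Cr}\leq\#P'\leq(CY)^{q+2d},\qquad\text{and so}\qquad\log R\ll r(\log Z)^2.
\]

If $r\leq\log\Delta$, then $\log Z\ll\log\log\Delta$, and we are done. If $r>\log\Delta$, the assertion follows from Landau's classical bound $R\ll\sqrt\Delta(\log\Delta)^{d-1}$.
\end{proof}

The final inequalities of Theorem \ref{thm:main} follow from (1), (2) and Proposition \ref{prop:upper}.

\begin{thebibliography}{99}

\bibitem{Ba} W. Banaszczyk, \textit{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296, 625--635 (1993).

\bibitem{BK} V. Blomer and V. Kala, \textit{Number fields without $n$-ary universal quadratic forms}, Math. Proc. Cambridge Philos. Soc. 159, 239--252 (2015).

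\bibitem{BK2} V. Blomer and V. Kala, \textit{On the rank of universal quadratic forms over real quadratic fields}, Doc. Math. 23, 15--34 (2018).

\bibitem{DS} A. Dress and R. Scharlau, \textit{Indecomposable totally positive numbers in real quadratic orders}, J. Number Theory 14, 292--306 (1982).

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \textit{On a conjecture of Marton}, Ann. of Math. 201, 515--549 (2025).

\bibitem{KM} V. Kala and S. H. Man, \textit{Sails for universal quadratic forms}, arXiv:2403.18390.

\bibitem{KT} V. Kala and M. Tinkov\'a, \textit{Universal quadratic forms, small norms and traces in families of number fields}, Int. Math. Res. Not. IMRN 2023, 7541--7577.

\bibitem{KY} V. Kala and P. Yatsyna, \textit{On Kitaoka's conjecture and lifting problem for universal quadratic forms}, Bull. Lond. Math. Soc. 55, 854--864 (2023).

\bibitem{KL} R. Kannan and L. Lov\'asz, \textit{Covering minima and lattice-point-free convex bodies}, Ann. of Math. 128, 577--602 (1988).

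\bibitem{Kim} B. M. Kim, \textit{Universal octonary diagonal forms over some real quadratic fields}, Comment. Math. Helv. 75, 410--414 (2000).

\bibitem{LRS} D. G. Larman, C. A. Rogers and J. J. Seidel, \textit{On two-distance sets in Euclidean space}, Bull. Lond. Math. Soc. 9, 261--267 (1977).

\bibitem{Ol} M. Oller, \textit{Lower bounds on ranks of universal quadratic forms through geometry-of-numbers}, arXiv:2611.17965.

\bibitem{Si} C. L. Siegel, \textit{Sums of $m$-th powers of algebraic integers}, Ann. of Math. 46, 313--339 (1945).

\bibitem{Ti} M. Tinkov\'a, \textit{Trace and norm of indecomposable integers in cubic orders}, arXiv:2105.04204.

\bibitem{TW} G. Tomanov and B. Weiss, \textit{Closed orbits for actions of maximal tori on homogeneous spaces}, Duke Math. J. 119, 367--392 (2003).

\bibitem{Ya} P. Yatsyna, \textit{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, Comment. Math. Helv. 94, 221--239 (2019).

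\bibitem{Ya2} P. Yatsyna, \textit{Universal quadratic forms have unbounded rank in every degree}, arXiv:2611.39917.

\end{thebibliography}
\end{document}
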